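\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\setenumerate[1]{label=(\roman*), ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}

\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\dcat}{\mathcal{D}}
\newcommand{\topos}{\mathcal{E}}
\newcommand{\ftopos}{\mathcal{F}}
\newcommand{\sets}{\mathbf{Sets}}
\newcommand{\Topos}{\mathbf{Topos}}
\newcommand{\wep}{\textit{w.e.p.}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\Sh}{\mathbf{Sh}}
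\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\TopGrpd}{\mathbf{TopGrpd}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\weqv}{\mathfrak{W}}
\newcommand{\class}[1]{\llbracket\,#1\,\rrbracket}

\title{Topoi with enough points and arbitrary topological groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the bi-category of topoi with enough points, with all natural transformations as 2-cells, is a localisation of a bi-category of all topological groupoids by a left calculus of fractions. This removes both the \'etale completeness of the groupoids and the invertibility of the 2-cells from a theorem of Wrigley.
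\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{2020 Mathematics Subject Classification:} 18B25 (Primary), 18N10, 22A22, 03G30 (Secondary).}
\footnotetext{\emph{Key words and phrases:} topos with enough points, topological groupoid, bi-category of fractions, Morita equivalence.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

\paragraph{Presenting topoi by groupoids.}
The equivariant sheaves on a topological groupoid $\X$ form a Grothendieck topos $\Sh(\X)$ with enough points, and Butz and Moerdijk \cite{BM} proved that every such topos arises in this way. Wrigley \cite[Theorem 1]{W} extended this from objects to morphisms, by constructing a bi-equivalence
\[
\Topos_\wep^\iso \simeq [\weqv^{-1}]\mathbf{ECTGrpd}.
\]
On the left are the topoi with enough points, the geometric morphisms and the natural \emph{isomorphisms}. On the right is a left bi-category of fractions of the \emph{\'etale complete} topological groupoids. The result is a point-set counterpart of Moerdijk's theorem for localic groupoids \cite[Theorem 7.7]{cont1}.

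Each side carries a restriction. An \'etale complete groupoid must be open and sober, must contain every isomorphism between the points of its topos that it names, and must carry the coarsest topology on arrows that its sheaves allow. The group $\R$ is excluded, as is any proper dense subgroup of a permutation group, and in general the \v{C}ech groupoid of a closed cover. On the side of topoi, discarding the non-invertible 2-cells amounts to discarding the homomorphisms between models of a theory.

\paragraph{Our contribution.}
We remove both restrictions. Let $\TopGrpd$ be the bi-category of all topological groupoids, with no hypothesis of openness, separation or completeness. Its 2-cells are invertible, but continuous functors can also be compared in the specialisation order. Adjoining these comparisons to the continuous transformations gives a bi-category $\TopGrpd^\lax$ with the same objects and 1-cells (Definition \ref{df:lax}). Call a continuous functor a \emph{weak equivalence} if it induces an equivalence of sheaf topoi, and let $\weqv$ be the class of weak equivalences.

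\begin{thm}\label{thm:main}
The class $\weqv$ admits a left bi-calculus of fractions on both $\TopGrpd$ and $\TopGrpd^\lax$, and $\Sh$ induces bi-equivalences
\[
[\weqv^{-1}]\TopGrpd \simeq \Topos_\wep^\iso,
\qquad
[\weqv^{-1}]\TopGrpd^\lax \simeq \Topos_\wep,
\]
where $\Topos_\wep$ is the bi-category of topoi with enough points, geometric morphisms and all natural transformations.
\end{thm}

The weak equivalences of \cite{W} are inclusions of subgroupoids. Among arbitrary groupoids the inclusions no longer form a calculus of fractions (Proposition \ref{prop:impossible}). Nevertheless, they still generate the localisation and still detect Morita equivalence.

\begin{thm}\label{thm:inclusions}
Let $\X$ and $\Y$ be topological groupoids.
\begin{enumerate}
\item Every geometric morphism $\Sh(\X)\to\Sh(\Y)$ is induced by a cospan $\X\hookrightarrow\V\hookleftarrow\Y$ of inclusions of subgroupoids, the second of which is a weak equivalence. In particular, $\Sh(\X)\simeq\Sh(\Y)$ if and only if $\X$ and $\Y$ are included in a common groupoid $\V$ by weak equivalences. If $\X$ and $\Y$ are open, or $T_0$, then $\V$ can be chosen so too.
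\item A pseudofunctor that sends the inclusions in $\weqv$ to equivalences does the same to all of $\weqv$.
\end{enumerate}
\end{thm}

It follows that $\Topos_\wep$ is the bi-categorical localisation of a merely order-enriched category: that of topological groupoids and continuous functors under the specialisation order (Corollary \ref{coro:ordered}). We also give a topological criterion for an arbitrary continuous functor between open groupoids to lie in $\weqv$ (Theorem \ref{thm:open}). For groupoids that are not open we give no such criterion, and there is an obstruction to one: membership of $\weqv$ is undecidable already for inclusions of finite groupoids (Proposition \ref{prop:undecidable}).

\paragraph{Earlier work.}
The groupoids of indexed points on which we rely go back to \cite{BM,AF,forssell}, and are studied further in \cite{Wrepr}. The idea of using a sufficiently large one as the apex of a cospan is Wrigley's \cite[\S 4.5]{W}. For localic groupoids, Moerdijk \cite{cont2} described the non-invertible 2-cells by means of bispaces, and Henry and Townsend \cite[\S 5]{HT} recovered non-invertible morphisms as Sierpi\'nski homotopies of principal bundles. Our use of specialisation is a point-set form of the latter idea. Manuell and Wrigley \cite{MW} have recently shown that the localic groupoid of a geometric theory has a universal property among all localic groupoids and anafunctors; the bi-equivalence with topoi stated there is still for \'etale complete groupoids and invertible 2-cells. A different description of topoi with enough points, by convergence structures on their large categories of points, is given in \cite{saadia,hamad,GMT}. Theorem \ref{thm:inclusions} adapts the embedding of a topological group in a connected one, due to Hartman and Mycielski \cite{HM} (see also \cite{BrM}).

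\paragraph{Overview.} The paper is arranged as follows.
\begin{enumerate}[label=(\arabic*)]
\item Section \ref{sec:prelims} fixes our conventions on sheaves and on bi-categories of fractions.
\item Section \ref{sec:impossible} shows why the argument for \'etale complete groupoids does not carry over.
\item Section \ref{sec:lax} constructs $\TopGrpd^\lax$.
\item Section \ref{sec:indexed} proves that every geometric morphism, and every natural transformation, can be realised in a groupoid of indexed points, whatever the domain groupoid.
\item Section \ref{sec:weqv} studies the weak equivalences and proves Theorem \ref{thm:inclusions}.
\item Section \ref{sec:bieqv} proves Theorem \ref{thm:main}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelims}

Topoi are Grothendieck topoi, and a 2-cell $f\Rightarrow g$ between geometric morphisms is a natural transformation $f^*\to g^*$. A topos with enough points has a jointly conservative \emph{set} of points \cite[Corollary 7.17]{topos}. We assume the axiom of choice, and form bi-categories of fractions in a larger universe. The coherence isomorphisms of pseudofunctors are suppressed.

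\subsection{Sheaves on a topological groupoid}

A topological groupoid $\X=(X_1\rightrightarrows X_0)$ is a groupoid internal to topological spaces. It is \emph{open} if its source map $s$, or equivalently its target map $t$, is open, and it is $T_0$ if $X_0$ and $X_1$ are. Topological groupoids, continuous functors and continuous transformations form a strict 2-category $\TopGrpd$. An \emph{inclusion of a subgroupoid} is a continuous functor that is a subspace embedding on objects and on arrows. An \emph{open subgroupoid} is a subgroupoid whose arrows, and hence whose objects, form an open subset.

A \emph{sheaf} on $\X$ is a local homeomorphism $F\to X_0$ with a continuous action of $X_1$. Sheaves and continuous equivariant maps form a topos $\Sh(\X)$, for any $\X$ \cite[\S 3]{cont1}. Finite limits and colimits are computed on the stalks $F_x$, so the stalks are a jointly conservative set of points. The subobjects of $F$ are its open subsets that are stable under the action. Pullback of sheaves, written $\Phi^*$, defines a pseudofunctor $\Sh\colon\TopGrpd\to\Topos_\wep^\iso$, under which a transformation $a$ acts on stalks by $e\mapsto a_x\cdot e$. The class $\weqv$ has the two-out-of-three property.

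We use three elementary properties of local homeomorphisms over a fixed base.
\begin{enumerate}
\item Two local sections agree on an open set.
\item A fibre-preserving map between local homeomorphisms is continuous if it carries each member of some covering family of local sections to a continuous section. If it is also bijective, it is a homeomorphism.
\item A continuous fibre-preserving map from an open map to a local homeomorphism is open.
\end{enumerate}
By the first, if $\sigma$ is a section of a sheaf over an open $N\subseteq X_0$, then
\[
\Stab(\sigma)=\{\,g\colon x\to x' \mid x,x'\in N,\ g\cdot\sigma(x)=\sigma(x')\,\}
\]
is an open subgroupoid of $\X$.

\begin{fact}[{\cite[\S A4.6]{elephant}}]\label{fact:HL}
A geometric morphism $f\colon\ftopos\to\topos$ is an equivalence if and only if it is hyperconnected and localic, that is:
\begin{enumerate}
\item[(H)] $f^*\colon\Sub(E)\to\Sub(f^*E)$ is bijective for every $E\in\topos$;
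\item[(L)] every object of $\ftopos$ is covered by maps out of subobjects of objects of the form $f^*E$.
\end{enumerate}
\end{fact}

It suffices to verify (H) on a generating set. Indeed, given a cover $(E_i\to E)$, each subobject of $E$, or of $f^*E$, is the union of the images of its pullbacks along the cover, and $f^*$ preserves unions, images and pullbacks.

\subsection{Bi-categories of fractions}\label{subsec:fractions}

We state the duals of the definitions in \cite[\S 2]{pronk}. A class $\Sigma$ of 1-cells of a 2-category $\cat$ admits a \emph{left bi-calculus of fractions} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item $\Sigma$ contains the equivalences and is closed under composition and invertible 2-cells.
\item Given $w\colon A\to B$ in $\Sigma$ and $f\colon A\to C$, there are $v\colon C\to D$ in $\Sigma$ and $g\colon B\to D$ with $gw\cong vf$.
\item Given $w\in\Sigma$ and $\alpha\colon fw\Rightarrow gw$, there are $v\in\Sigma$ and $\beta\colon vf\Rightarrow vg$, invertible if $\alpha$ is, with $\beta w=v\alpha$. For any second such pair $(v',\beta')$ there is an invertible $\varepsilon\colon uv\Rightarrow u'v'$ with $uv\in\Sigma$ and $\varepsilon g\circ u\beta=u'\beta'\circ\varepsilon f$.
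\end{enumerate}
The bi-category $[\Sigma^{-1}]\cat$ then has the objects of $\cat$. Its 1-cells $A\to B$ are the cospans $(f\colon A\to D,\ w\colon B\to D)$ with $w\in\Sigma$. A 2-cell $(f,w)\Rightarrow(f',w')$ is represented by a quadruple $(u,u',\alpha,\beta)$, where $uw\in\Sigma$, $\alpha\colon uw\Rightarrow u'w'$ is invertible, and $\beta\colon uf\Rightarrow u'f'$. Two quadruples $(u_i,u'_i,\alpha_i,\beta_i)$, $i=1,2$, are identified when there are 1-cells $r_1,r_2$ with $r_1u_1w\in\Sigma$ and invertible 2-cells $\varepsilon\colon r_1u_1\Rightarrow r_2u_2$ and $\varepsilon'\colon r_1u'_1\Rightarrow r_2u'_2$ such that
\begin{equation}\label{eq:quadruples}
\varepsilon'w'\circ r_1\alpha_1=r_2\alpha_2\circ\varepsilon w,
\qquad
\varepsilon'f'\circ r_1\beta_1=r_2\beta_2\circ\varepsilon f.
\end{equation}

By \cite[Theorem 21]{pronk}, $\cat\to[\Sigma^{-1}]\cat$ is universal among the pseudofunctors $G$ that send $\Sigma$ to equivalences. The extension of such a $G$ sends $(f,w)$ to a 1-cell $h$ equipped with an isomorphism $Gw\circ h\cong Gf$. It sends a quadruple to the unique $\theta\colon h\Rightarrow h'$ for which, under these isomorphisms,
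\begin{equation}\label{eq:extension}
G\beta=G\alpha*\theta,
\end{equation}
where $*$ denotes horizontal composition.

\section{A calculus of inclusions is impossible}\label{sec:impossible}

In \cite{W} the denominators are inclusions of subgroupoids, and the bi-equivalence is deduced from \cite[Proposition 24]{pronk}, which requires $\Sh$ to be fully faithful on 2-cells. One example shows that both features have to be given up.

\begin{prop}\label{prop:impossible}
On $\TopGrpd$, the pseudofunctor $\Sh$ is neither full nor faithful on 2-cells. No class of faithful functors that contains the inclusions in $\weqv$ admits a left bi-calculus of fractions.
\end{prop}
\begin{proof}
The connected group $\R$ acts trivially on every discrete set, so $\Sh(\R)\simeq\sets$ and the inclusion $w\colon 1\to\R$ of the trivial group is a weak equivalence. Every real number is an automorphism of $w$, and all of them are sent to the identity. The trivial endomorphism $z$ of $\R$ is not isomorphic to $\id_\R$, although $\Sh(z)\cong\Sh(\id_\R)$. Finally, $zw=w$, so (F3) demands a $v$ in the class with $vz\cong v$. By naturality $v$ sends every arrow to an identity, and so it is not faithful.
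\end{proof}

\section{Lax transformations}\label{sec:lax}

For points of a space, write $z\le z'$ if every open containing $z$ contains $z'$. This \emph{specialisation} preorder can be tested on a subbasis, is computed componentwise in products and subspaces, and is preserved by continuous maps. For parallel continuous functors we write $\Phi\le\Psi$ if $\Phi g\le\Psi g$ for every arrow $g$; the same then holds for objects. For continuous transformations we write $a\le a'$ if $a_x\le a'_x$ for every object $x$.

\begin{df}\label{df:lax}
The category $\TopGrpd^\lax(\X,\Y)$ has the continuous functors $\X\to\Y$ as objects. Its arrows, the \emph{lax transformations}, are generated by an arrow $[a]\colon\Phi\to\Psi$ for each continuous transformation $a\colon\Phi\Rightarrow\Psi$, and an arrow $[\Phi\le\Psi]\colon\Phi\to\Psi$ whenever $\Phi\le\Psi$. The relations are:
\begin{enumerate}[label=(R\arabic*)]
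\item $[\id]=\id$ and $[b]\circ[a]=[b\circ a]$;
\item $[\Phi\le\Phi]=\id$ and $[\Psi\le\Xi]\circ[\Phi\le\Psi]=[\Phi\le\Xi]$;
\item $[\Psi\le\Psi']\circ[a]=[a']\circ[\Phi\le\Phi']$ whenever $a\colon\Phi\Rightarrow\Psi$ and $a'\colon\Phi'\Rightarrow\Psi'$ satisfy $\Phi\le\Phi'$, $\Psi\le\Psi'$ and $a\le a'$.
\end{enumerate}
\end{df}

\begin{lem}\label{lem:lax}
These are the hom-categories of a strict 2-category $\TopGrpd^\lax$, and $\Sh$ extends to a pseudofunctor $\TopGrpd^\lax\to\Topos_\wep$.
\end{lem}
\begin{proof}
Composition with a continuous functor, on either side, preserves the generators and the relations. This defines whiskering, and it remains to check the interchange law on pairs of generators. For two transformations it holds in $\TopGrpd$, and for two inequalities it follows from (R2). For $a\colon\Phi\Rightarrow\Phi'$ followed by $\Xi\le\Xi'$ it is (R3) applied to $\Xi a\le\Xi'a$. For $\Phi\le\Phi'$ followed by $b\colon\Xi\Rightarrow\Xi'$ it is (R3) applied to $b\Phi\le b\Phi'$.

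Let $F$ be a sheaf on $\Y$ and let $y\le y'$. For each $e\in F_y$ there is a unique $e'\in F_{y'}$ with $e\le e'$, namely $\sigma(y')$ for any local section $\sigma$ through $e$. If $\Phi\le\Psi$, these maps assemble into a map $\Phi^*F\to\Psi^*F$. It is continuous, since it carries the section $\sigma\Phi_0$ to a restriction of $\sigma\Psi_0$. It is equivariant, since $e\le e'$ implies $\Phi g\cdot e\le\Psi g\cdot e'$. It is natural in $F$ and compatible with whiskering, since continuous maps are monotone. We take it as the image of $[\Phi\le\Psi]$. Relation (R2) is respected by transitivity, and (R3) because $e\le e'$ implies $a_x\cdot e\le a'_x\cdot e'$.
\end{proof}

\section{Groupoids of indexed points}\label{sec:indexed}

In this section $\topos$ is a topos with enough points, and $B$ is an object whose subobjects generate $\topos$, for instance the coproduct of a generating set. We also fix an infinite set $K$, large enough that the points $p$ with $|p^*B|\le|K|$ are jointly conservative. The groupoid constructed below, and the fact that it represents $\topos$, are essentially those of \cite{BM,AF,forssell}. We include the short proof, since we need the construction in detail.

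\subsection{The representing groupoid}

\begin{lem}\label{lem:extension}
Let $p,q$ be points of $\topos$. A map $p^*B\to q^*B$ that carries $p^*S$ into $q^*S$, for every $n\ge0$ and every $S\subseteq B^n$, is the component at $B$ of a unique natural transformation $p^*\to q^*$.
\end{lem}
\begin{proof}
The map restricts to each subobject of $B$. The restrictions are natural, because the graph of an arrow between subobjects of $B$ is a subobject of $B^2$. A generating full subcategory of a topos is dense, and $p^*,q^*$ preserve colimits, so there is a unique extension to $\topos$.
\end{proof}

An \emph{indexed point} $w$ is a point $p$ of $\topos$ together with a partial surjection from $K$ to $p^*B$. We write $E_w$ for $p^*E$, and $k_w\in B_w$ for the value at $k\in K$ when it is defined. For $\vec k\in K^n$ and $S\subseteq B^n$, put
\[
\class{\vec k\in S}=\{\,w\mid \vec k_w\text{ is defined and lies in }S_w\,\}.
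\]
Let $\Delta\subseteq B^2$ be the diagonal. If two indexed points $v,w$ belong to the same classes $\class{\vec k\in S}$, then $k_v\mapsto k_w$ is a well-defined bijection, as one sees by taking $S=B$ and $S=\Delta$. By Lemma \ref{lem:extension} it extends to a unique isomorphism of indexed points. We identify isomorphic indexed points, which therefore form a set $W_0$.

\begin{df}
The groupoid $\W=\W(\topos,B,K)$ has $W_0$ as its set of objects. Its arrows are all isomorphisms of the underlying points, whether or not they respect the indexings. The sets $\class{\vec k\in S}$ are closed under finite intersections, and we take them as a basis for $W_0$. We give $W_1$ the topology generated by the preimages of opens under $s$ and $t$ and by the sets
\[
\class{k\mapsto l}=\{\,\alpha\colon v\to w\mid k_v,\ l_w\text{ are defined and }\alpha(k_v)=l_w\,\}.
\]
\end{df}

The preimages of $\class{k\mapsto l}$ under the unit, the inverse and the composition are, respectively, $\class{(k,l)\in\Delta}$, $\class{l\mapsto k}$ and the set of composable pairs in $\bigcup_j\class{j\mapsto l}\times\class{k\mapsto j}$. So $\W$ is a topological groupoid. It is $T_0$ by Lemma \ref{lem:extension}.

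Given a surjection $\rho\colon K\to K$, let $w^\rho$ be the point underlying $w$ with the new indexing $k\mapsto(\rho k)_w$. Let $r_\rho(w)\colon w^\rho\to w$ be the identity of that point. The map $r_\rho\colon W_0\to W_1$ is a section of $t$. It is continuous, since it pulls $s^{-1}\class{\vec k\in S}$ back to $\class{\rho\vec k\in S}$ and $\class{k\mapsto l}$ back to $\class{(\rho k,l)\in\Delta}$. As $K$ is infinite, the values of $\rho$ at finitely many elements can be prescribed at will.

\begin{lem}\label{lem:Wopen}
The groupoid $\W$ is open.
\end{lem}
\begin{proof}
Let $\alpha\colon v\to w$ lie in a finite intersection $O$ of generating opens. Choose $\rho$ with $(\rho k)_w=\alpha(k_v)$ for each of the finitely many $k$ that $O$ mentions on the side of the source. Then $r_\rho(w)\in O$, so $r_\rho^{-1}(O)$ is a neighbourhood of $w$ contained in $t(O)$.
\end{proof}

For $E\in\topos$ let $\widetilde E=\coprod_{w\in W_0}E_w$. Each $\vec k\in K^n$, $S\subseteq B^n$ and $h\colon S\to E$ give a section
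\[
\sigma_{\vec k,h}\colon\class{\vec k\in S}\to\widetilde E,\qquad w\mapsto h_w(\vec k_w).
\]
These sections cover $\widetilde E$, and $\sigma_{\vec k,h}$ agrees with $\sigma_{\vec l,h'}$ precisely on the open set $\class{\vec k\vec l\in S\times_ES'}$. They therefore make $\widetilde E\to W_0$ a local homeomorphism. The restriction of such a section to a basic open is again of this form. By pulling $S$ back along a diagonal, we may always arrange that the entries of $\vec k$ are distinct.

The arrows of $\W$ act on $\widetilde E$ by their components at $E$. The action is continuous, because on the open set $\bigcap_i\class{k_i\mapsto l_i}$ it carries $\sigma_{\vec k,h}$ to $\sigma_{\vec l,h}$. The functor $E\mapsto\widetilde E$ preserves finite limits and colimits, since it does so on stalks. It is thus the inverse image of a geometric morphism $\epsilon\colon\Sh(\W)\to\topos$.

\begin{prop}\label{prop:represents}
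The morphism $\epsilon$ is an equivalence.
\end{prop}
\begin{proof}
We apply Fact \ref{fact:HL}. If $\vec k$ has distinct entries and $\vec l$ is any tuple of the same length, there is a surjection $\rho$ with $\rho\vec k=\vec l$, and then
\begin{equation}\label{eq:reindex}
\sigma_{\vec l,h}(w)=r_\rho(w)\cdot\sigma_{\vec k,h}(w^\rho)\qquad\text{for all }w\in\class{\vec l\in S}.
\end{equation}

(H) The map on subobjects is injective by the choice of $K$. A subsheaf $V\subseteq\widetilde E$ is a union of images of sections $\sigma_{\vec k,h}$ in which $\vec k$ has distinct entries. By \eqref{eq:reindex}, along with each of these it contains the images of all the $\sigma_{\vec l,h}$, whose union is $\widetilde{\operatorname{im}h}$. Hence $V=\epsilon^*(\bigcup\operatorname{im}h)$.

(L) Let $\sigma$ be a section of a sheaf $F$, defined near $w$. We claim that there is a neighbourhood $\class{\vec k\in S}$ of $w$, where $\vec k$ has distinct entries, such that
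\[
\{\,\alpha\colon v\to v'\mid v,v'\in\class{\vec k\in S},\ \alpha(\vec k_v)=\vec k_{v'}\,\}\subseteq\Stab(\sigma).
\]
Indeed, $\Stab(\sigma)$ contains a finite intersection of generating opens around $\id_w$. If $\class{k\mapsto l}$ is one of them, then $w\in\class{(k,l)\in\Delta}$, and $\class{k\mapsto l}$ contains every arrow of $\class{k\mapsto k}$ whose target lies in $\class{(k,l)\in\Delta}$. The claim follows.

By \eqref{eq:reindex}, each element of $\widetilde S$ has the form $\alpha(\vec k_v)$ for an arrow $\alpha$ with source $v\in\class{\vec k\in S}$. Define $c\colon\widetilde S\to F$ by $c(\alpha(\vec k_v))=\alpha\cdot\sigma(v)$. This is well defined by the claim, and it is equivariant. It is continuous, since it carries the section $v\mapsto\vec l_v$ to the section $v\mapsto r_\rho(v)\cdot\sigma(v^\rho)$, where $\rho\vec k=\vec l$. Its image contains $\sigma(w)$. Hence such maps cover $F$.
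\end{proof}

\subsection{Realising morphisms and 2-cells}

Let $\X$ be any topological groupoid. An \emph{indexing} of a geometric morphism $f\colon\Sh(\X)\to\topos$ is a family $(\nu_k)_{k\in K}$ of sections of $f^*B\to X_0$, over open and possibly empty subsets, whose images cover $f^*B$. An indexing exists as soon as the space $f^*B$ has at most $|K|$ points.

For a continuous functor $\Phi\colon\X\to\W$, write $\overline\Phi=\epsilon\circ\Sh(\Phi)$. The stalk of $\overline\Phi{}^*E$ at $x$ is $E_{\Phi x}$, and $\overline\Phi$ has the canonical indexing $x\mapsto k_{\Phi x}$.

\begin{lem}\label{lem:realise}
For each $f\colon\Sh(\X)\to\topos$ with an indexing $\nu$, there are a continuous functor $\Phi\colon\X\to\W$ and an isomorphism $\overline\Phi\cong f$ that carries the canonical indexing to $\nu$.
\end{lem}
\begin{proof}
Let $\Phi x$ be the point $E\mapsto(f^*E)_x$, indexed by $k\mapsto\nu_k(x)$, and let $\Phi g$ be the action of $g$ on the stalks. The preimage of $\class{\vec k\in S}$ is the set on which the section $\nu_{\vec k}$ lands in $f^*S$. The preimage of $\class{k\mapsto l}$ is the set of $g$ with $g\cdot\nu_k(sg)=\nu_l(tg)$. Both are open, so $\Phi$ is continuous. The identity on stalks is an equivariant bijection $\Phi^*\widetilde E\to f^*E$, natural in $E$. It carries $\sigma_{\vec k,h}\Phi_0$ to $f^*h\circ\nu_{\vec k}$, and so it is an isomorphism of sheaves.
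\end{proof}

\begin{prop}\label{prop:ff}
For every topological groupoid $\X$, the following functors induced by $\Sh$ are fully faithful:
\begin{enumerate}
\item $\TopGrpd(\X,\W)\to\Topos_\wep^\iso(\Sh(\X),\Sh(\W))$;
\item $\TopGrpd^\lax(\X,\W)\to\Topos_\wep(\Sh(\X),\Sh(\W))$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop:represents} we may work with 2-cells $\theta\colon\overline\Phi\Rightarrow\overline\Psi$. Such a $\theta$ is determined by its stalks $\theta_x$, each of which is a natural transformation between the points underlying $\Phi x$ and $\Psi x$.

(i) If $\theta$ is invertible, then $\theta_x$ is an arrow $a_x\colon\Phi x\to\Psi x$ of $\W$, and $a$ is the only transformation that could induce $\theta$. It is natural because $\theta$ is equivariant. It is continuous because $sa=\Phi_0$, $ta=\Psi_0$, and $a^{-1}\class{k\mapsto l}$ is the set on which the sections $x\mapsto\theta_x(k_{\Phi x})$ and $x\mapsto l_{\Psi x}$ agree.

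(ii) Say that $\theta$ \emph{preserves indices} if, whenever $k_{\Phi x}$ is defined, so is $k_{\Psi x}$ and $\theta_x(k_{\Phi x})=k_{\Psi x}$. We proceed in four steps.

\emph{Step 1: $\theta$ preserves indices if and only if $\Phi\le\Psi$ and $\theta$ is induced by $[\Phi\le\Psi]$.} The 2-cell induced by an inequality preserves indices, by its description on local sections in Lemma \ref{lem:lax}. Conversely, suppose that $\theta$ preserves indices. Then $\Phi x\in\class{\vec k\in S}$ implies $\Psi x\in\class{\vec k\in S}$, by naturality of $\theta_x$. Also $\Phi g\in\class{k\mapsto l}$ implies $\Psi g\in\class{k\mapsto l}$, by equivariance of $\theta$. So $\Phi\le\Psi$. The induced 2-cell agrees with $\theta$ at $B$, and hence everywhere by Lemma \ref{lem:extension}.

Define a \emph{factorisation} of $\theta$ to be a composite
\[
\Phi\xrightarrow{\ [a]\ }\Phi'\xrightarrow{\ [\Phi'\le\Psi']\ }\Psi'\xrightarrow{\ [b]\ }\Psi
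\]
that induces $\theta$.

\emph{Step 2: any two factorisations of $\theta$ are equal as lax transformations.} Let the second be $[b']\circ[\Phi''\le\Psi'']\circ[a']$. Put $c=a'a^{-1}\colon\Phi'\Rightarrow\Phi''$ and $d=b'^{-1}b\colon\Psi'\Rightarrow\Psi''$. Let $\theta'$ and $\theta''$ be the 2-cells induced by the two inequalities, so that $d_x\theta'_x=\theta''_xc_x$ for all $x$. If $c_x\in\class{k\mapsto l}$, then by Step 1
\[
d_x(k_{\Psi'x})=d_x\theta'_x(k_{\Phi'x})=\theta''_xc_x(k_{\Phi'x})=\theta''_x(l_{\Phi''x})=l_{\Psi''x},
\]
so that $d_x\in\class{k\mapsto l}$. Since also $\Phi'x\le\Psi'x$ and $\Phi''x\le\Psi''x$, we have $c\le d$. By (R3), $[\Phi''\le\Psi'']\circ[c]=[d]\circ[\Phi'\le\Psi']$. Composing with $[a]$ and $[b']$ gives the claim.

\emph{Step 3: factorisations exist, compatibly with composition.} Take functors $\Phi^0,\Phi^1,\Phi^2$ and 2-cells $\theta^{ij}\colon\overline{\Phi^i}\Rightarrow\overline{\Phi^j}$ for $i\le j$, with $\theta^{ii}=\id$ and $\theta^{02}=\theta^{12}\circ\theta^{01}$. Identify $K$ with $K\times\{0,1,2\}$, and give $\overline{\Phi^j}$ the new indexing
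\[
\nu^j_{(k,i)}(x)=\theta^{ij}_x(k_{\Phi^ix})\quad\text{if }i\le j,\qquad \nu^j_{(k,i)}=\emptyset\quad\text{if }i>j.
\]
The sections with $i=j$ already cover. Lemma \ref{lem:realise} and part (i) give functors $\Xi^j$ and continuous transformations $a^j\colon\Phi^j\Rightarrow\Xi^j$ that carry $\nu^j$ to the canonical indexing of $\overline{\Xi^j}$. Transported along these, each $\theta^{ij}$ preserves indices. By Step 1, $\Xi^0\le\Xi^1\le\Xi^2$, and $[a^j]^{-1}\circ[\Xi^i\le\Xi^j]\circ[a^i]$ is a factorisation of $\theta^{ij}$.

\emph{Step 4.} Let $L(\theta)$ be the common value of the factorisations of $\theta$. By Step 3 and the relations (R1) and (R2), $L$ preserves composition. By definition $L(\theta)$ induces $\theta$. Each generator $\lambda$ of Definition \ref{df:lax} is a factorisation of the 2-cell it induces, so $L(\Sh(\lambda))=\lambda$ for generators, and hence for all lax transformations. Thus $L$ is inverse to $\Sh$ on each hom-set.
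\end{proof}

\begin{prop}\label{prop:cospan}
Let $\X,\Y$ be topological groupoids and $f\colon\Sh(\X)\to\Sh(\Y)$ a geometric morphism. There are a groupoid of indexed points $\W$ and continuous functors $\Phi\colon\X\to\W$ and $\Psi\colon\Y\to\W$ such that $\Psi\in\weqv$ and $\Sh(\Psi)\circ f\cong\Sh(\Phi)$.
\end{prop}
\begin{proof}
Take $\topos=\Sh(\Y)$, choose $B$, and choose an infinite $K$ at least as large as the spaces $B$ and $f^*B$. The stalks at the objects of $\Y$ show that $K$ is large enough, and both $\id_\topos$ and $f$ admit indexings. Lemma \ref{lem:realise} gives $\Psi$ and $\Phi$ with $\epsilon\circ\Sh(\Psi)\cong\id_\topos$ and $\epsilon\circ\Sh(\Phi)\cong f$. As $\epsilon$ is an equivalence, both assertions follow.
\end{proof}

\section{Weak equivalences of arbitrary groupoids}\label{sec:weqv}

\subsection{Reduction to inclusions}

The functors in Proposition \ref{prop:cospan} forget whatever the sheaves cannot see, so they need not be injective. We restore the lost information by multiplying $\W$ by a groupoid that is invisible to sheaves.

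\begin{thm}\label{thm:acyclic}
Every topological groupoid $\X$ is a subgroupoid of a non-empty topological groupoid $\A$ such that the projection $\Y\times\A\to\Y$ is a weak equivalence for every topological groupoid $\Y$. If $\X$ is open, or $T_0$, then so is $\A$.
\end{thm}

We may assume that $\X$ is non-empty. The first step is to make all of its objects isomorphic. Call a groupoid \emph{transitive} if there is an arrow between any two of its objects.

\begin{lem}\label{lem:transitive}
Every non-empty $\X$ is a subgroupoid of a transitive topological groupoid $\T$, which is open, or $T_0$, if $\X$ is.
\end{lem}
\begin{proof}
Let $J=\{*\}\sqcup(X_0\times\mathbb N)$, and give its permutation group $\mathrm{Sym}(J)$ the discrete topology. The wreath product of $\X$ and $\mathrm{Sym}(J)$ is the topological groupoid with objects $X_0^J$ and arrows $\mathrm{Sym}(J)\times X_1^J$, in which $(\pi,g)$ goes from $(x_j)$ to $(y_j)$ when $g_j\colon x_j\to y_{\pi j}$ for all $j$. It is $T_0$ if $\X$ is. It is open if $\X$ is, because a product of open surjections is open.

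For $x\in X_0$, define $\hat x\in X_0^J$ by $\hat x_*=x$ and $\hat x_{(y,n)}=y$. Send an arrow $g$ to the identity permutation together with $g$ in position $*$ and identity arrows elsewhere. This includes $\X$ in the wreath product as a subgroupoid. Each family $\hat x$ takes every value in $X_0$ exactly $\aleph_0$ times, so any two of them differ by a permutation. Let $\T$ be the full subgroupoid on the objects isomorphic to these. Since $T_1=s^{-1}(T_0)$, openness passes to $\T$.
\end{proof}

\paragraph{Step functions.}
The second step is the construction of \cite{HM}. For a space $Z$, let $Z^\bullet$ be the set of functions $[0,1)\to Z$ that are constant on the pieces of some finite partition into intervals $[a,b)$. For a step function $O$ whose values are opens of $Z$, and for $\delta>0$, put
\[
N(O,\delta)=\{\,v\in Z^\bullet\mid \mu\{\,r\mid v(r)\notin O(r)\,\}<\delta\,\},
\]
where $\mu$ is Lebesgue measure. Say that $N(O,\delta)$ is \emph{centred} at $u$ if $u(r)\in O(r)$ for all $r$. If $v\in N(O,\delta)$, then $N(O,\delta)$ contains such a set centred at $v$: replace $O(r)$ by $Z$ wherever $v(r)\notin O(r)$, and decrease $\delta$ accordingly. The intersection of two sets centred at $u$ contains a third. So these sets are a basis for a topology, in which those centred at $u$ are a neighbourhood basis of $u$. We need the following properties.
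\begin{enumerate}
\item $Z\mapsto Z^\bullet$ is a functor that preserves subspace embeddings. It preserves finite products, since $N(O,\delta/2)\times N(O',\delta/2)\subseteq N(O\times O',\delta)$. Hence it preserves pullbacks.
\item The constant functions embed $Z$ in $Z^\bullet$, naturally in $Z$.
\item If $q$ is an open surjection then so is $q^\bullet$, since $q^\bullet N(O,\delta)=N(qO,\delta)$. If $Z$ is $T_0$ then so is $Z^\bullet$, since distinct step functions take distinct constant values on some interval.
\item For $u,v\in Z^\bullet$ and $r\in[0,1]$, let $[u,v]_r$ agree with $v$ on $[0,r)$ and with $u$ on $[r,1)$. Then $r\mapsto[u,v]_r$ is a continuous path from $u$ to $v$. It stays inside any $N(O,\delta)$ that is centred at $u$ and contains $v$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Let $\A=(T_1^\bullet\rightrightarrows T_0^\bullet)$, with $\T$ as in Lemma \ref{lem:transitive}. By (i)--(iii), this is a topological groupoid containing $\X$ as a subgroupoid, and it is open, or $T_0$, if $\X$ is. It is transitive, because arrows can be chosen piecewise. By (iv), each of its hom-spaces $\A(u,v)$ is path-connected.

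Fix an object $o$ of $\A$, and let $j\colon\Y\to\Y\times\A$ be the section $y\mapsto(y,o)$ of the projection $\pr$. As $j^*\pr^*\cong\id$, it suffices to find a natural isomorphism $F\cong\pr^*j^*F$ for sheaves $F$ on $\Y\times\A$.

The stalks of $F$ are discrete and $\A(u,v)$ is connected. Hence all the arrows $(\id_y,g)$ with $g\colon u\to v$ induce one and the same bijection $\tau_{uv}\colon F_{(y,u)}\to F_{(y,v)}$. These bijections are compatible with composition and commute with the action of the arrows of $\Y$. The maps $\tau_{uo}$ therefore define an equivariant bijection $\kappa\colon F\to\pr^*j^*F$, natural in $F$. It remains to show that $\kappa$ is continuous.

Let $\sigma$ be a section of $F$ over $V\times N$, where $V\subseteq Y_0$ is open and $N$ is a basic open centred at $u$. Such sections cover $F$. Given $v\in N$, choose an arrow $g\colon u\to v$. Then $g_r=[\id_u,g]_r$ is a continuous path of arrows $u\to[u,v]_r$, and $[u,v]_r\in N$ for all $r$. For each $y\in V$, the map
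\[
r\longmapsto(\id_y,g_r)^{-1}\cdot\sigma(y,[u,v]_r)
\]
is a path in the discrete space $F_{(y,u)}$, and so it is constant. Comparing its endpoints gives $\tau_{vu}\sigma(y,v)=\sigma(y,u)$. Fixing an arrow $h\colon u\to o$, we obtain
\[
\tau_{vo}\,\sigma(y,v)=(\id_y,h)\cdot\sigma(y,u).
\]
The right-hand side is continuous in $y$ and independent of $v$. So $\kappa\sigma$ is a continuous section, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inclusions}]
(i) Given a geometric morphism $f$, take $\Phi\colon\X\to\W$ and $\Psi\colon\Y\to\W$ as in Proposition \ref{prop:cospan}. Apply Theorem \ref{thm:acyclic} to $\X\sqcup\Y$ to obtain inclusions $i\colon\X\to\A$ and $i'\colon\Y\to\A$, and put $\V=\W\times\A$. The functors $(\Phi,i)$ and $(\Psi,i')$ are inclusions of subgroupoids, because their second components are. Since $\pr\colon\V\to\W$ is a weak equivalence, so is $(\Psi,i')$, and $\Sh(\Psi,i')\circ f\cong\Sh(\Phi,i)$. If $f$ is an equivalence, it follows that $(\Phi,i)\in\weqv$ too. Conversely, a cospan of weak equivalences gives an equivalence of topoi. The last assertion holds because $\W$ is open and $T_0$.

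(ii) Let $\Phi\colon\X\to\Y$ be a weak equivalence, and let $i\colon\X\to\A$ be given by Theorem \ref{thm:acyclic}. Then $\Phi=\pr\circ(\Phi,i)$. The functor $(\Phi,i)$ and the section $y\mapsto(y,o)$ of $\pr$ are inclusions, and they lie in $\weqv$ by two-out-of-three. A pseudofunctor sending both to equivalences does the same to $\pr$, and hence to $\Phi$.
\end{proof}

\subsection{A criterion for open groupoids}

Let $\Y$ be an open groupoid and $\U\subseteq\Y$ an open subgroupoid. The quotient $\langle\U\rangle$ of $s^{-1}(U_0)$ by precomposition with arrows of $\U$ is a sheaf on $\Y$, by way of the target map and postcomposition. It has the section $y\mapsto[\id_y]$ over $U_0$, whose stabiliser is $\U$. The sheaves $\langle\U\rangle$ generate $\Sh(\Y)$ (see \cite[\S 6]{cont1} and \cite{forssellsub}).

Given a continuous functor $\Phi\colon\X\to\Y$, put
\[
P_\U=\{\,(\gamma,x)\in Y_1\times X_0\mid s\gamma\in U_0,\ t\gamma=\Phi x\,\}.
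\]
Let $Q_\U$ be the quotient space of $P_\U$ in which $(\gamma,x)$ is identified with $(\Phi g\circ\gamma\circ\beta,x')$, for all $g\colon x\to x'$ and all composable $\beta\in U_1$. Sending $(\gamma,x)$ to the orbit of $s\gamma$ defines a continuous map $\iota_\U\colon Q_\U\to U_0/\U$ to the orbit space of $\U$. Recall that a continuous map is a \emph{quasi-homeomorphism} if it induces a bijection on open sets.

\begin{thm}\label{thm:open}
A continuous functor $\Phi\colon\X\to\Y$ between open groupoids is a weak equivalence if and only if both of the following hold.
\begin{enumerate}
\item For every open subgroupoid $\U\subseteq\Y$, the map $\iota_\U$ is a quasi-homeomorphism.
\item For every open subgroupoid $\V\subseteq\X$ and every $x\in V_0$, there are an open subgroupoid $\U\subseteq\Y$ and an open neighbourhood $N\subseteq V_0\cap\Phi_0^{-1}(U_0)$ of $x$ such that every arrow of $\Phi_1^{-1}(U_1)$ with both ends in $N$ lies in $V_1$.
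\end{enumerate}
\end{thm}
\begin{proof}
We show that (i) and (ii) are equivalent to (H) and (L) respectively.

A subsheaf of $\langle\U\rangle$ is the image of $s^{-1}(O)$ for a unique $\U$-stable open $O\subseteq U_0$, so the subsheaves are the opens of $U_0/\U$. The map $P_\U\to\Phi^*\langle\U\rangle$ is a pullback of the open surjection $s^{-1}(U_0)\to\langle\U\rangle$, and hence a quotient map. So the subsheaves of $\Phi^*\langle\U\rangle$ are the opens of $Q_\U$. Under these identifications $\Phi^*$ becomes $\iota_\U^{-1}$. Thus (i) is (H) for a generating set.

Assume (ii), and let $\sigma$ be a section of a sheaf $F$ on $\X$, defined near $x$. Take $\U$ and $N$ for $\V=\Stab(\sigma)$, and let $\tau$ be the section $x'\mapsto(x',[\id_{\Phi x'}])$ of $\Phi^*\langle\U\rangle$ over $N$. As $\X$ is open, the map $s^{-1}(N)\to\Phi^*\langle\U\rangle$, $g\mapsto g\cdot\tau(sg)$, is open. It is therefore a quotient map onto a subsheaf $S$. By (ii), $\Stab(\tau)\subseteq\Stab(\sigma)$, so $g\cdot\tau(sg)\mapsto g\cdot\sigma(sg)$ is a well-defined morphism of sheaves $S\to F$. Its image contains $\sigma(x)$, which proves (L).

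Assume (L), and let $\V$ and $x$ be given. Let $\sigma$ be the canonical section of $\langle\V\rangle$. There are a sheaf $F'$ on $\Y$, a subsheaf $S\subseteq\Phi^*F'$, a morphism $c\colon S\to\langle\V\rangle$ and an element $(x,e)\in S$ with $c(x,e)=\sigma(x)$. Choose a local section $\tau$ of $F'$ through $e$, and put $\U=\Stab(\tau)$. Let $N$ be the open set of those $x'\in V_0\cap\Phi_0^{-1}(U_0)$ for which $(x',\tau(\Phi x'))$ lies in $S$ and is sent by $c$ to $\sigma(x')$. Since $c$ is equivariant, an arrow of $\Phi_1^{-1}(U_1)$ with both ends in $N$ stabilises $\sigma$, and so it lies in $V_1$.
\end{proof}

\begin{rem}
Suppose that $\Phi$ is an inclusion, and that each identity arrow of $\Y$ has a neighbourhood basis of open subgroupoids, as is the case for the logical groupoids of \cite{W}. Then (ii) is automatic, and (i) is the condition on bi-orbits of \cite[Theorem 2]{W}, from which the first half of our proof is adapted.
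\end{rem}

\subsection{Groupoids that are not open}

For finite groupoids, the conditions of Theorem \ref{thm:open} can be checked in finitely many steps. No criterion with this property exists once openness is dropped.

\begin{prop}\label{prop:undecidable}
There is no algorithm that decides whether an inclusion of finite $T_0$ topological groupoids is a weak equivalence.
\end{prop}
\begin{proof}
Start from a finite presentation of a group $\Gamma$, and rewrite it as a monoid presentation. By adding generators, arrange that there is a generator $1$ standing for the unit, that all other relations have the form $ab=c$, and that $1a=a$ and $a1=a$ are among them. Whenever $ab=c$ and $ab=c'$ are both relations, identify $c$ with $c'$. This process terminates with a finite set $A$ carrying a partial multiplication with unit $1$, which presents $\Gamma$ as a monoid.

We identify finite $T_0$ spaces with their specialisation posets. Let $X_0$ be the disjoint union of chains $0<1<2$, one for each pair $(a,b)$ whose product is defined. Label the pairs $x\le y$ by elements of $A$, putting $\ell(x,x)=1$ and, in the chain of $(a,b)$,
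\[
\ell(0,1)=b,\qquad\ell(1,2)=a,\qquad\ell(0,2)=ab.
\]
Then $\ell(x,z)=\ell(y,z)\ell(x,y)$ whenever $x\le y\le z$. Let $\X$ have exactly one arrow $(x,x')$ between any two objects, and put
\[
(x,x')\le(y,y')\iff x\le y,\quad x'\le y',\quad\ell(x,y)=\ell(x',y').
\]
This is a partial order for which all the structure maps are monotone. So $\X$ is a finite $T_0$ topological groupoid.

A sheaf on $X_0$ is a functor on the poset $X_0$. An action of $\X$ identifies all of its stalks with a single set. The action is continuous precisely when it is monotone, that is, when the transition map for $x\le y$ depends only on $\ell(x,y)$. Hence $\Sh(\X)$ is the category of $\Gamma$-sets, and restriction along the inclusion $1\hookrightarrow\X$ of any object is the forgetful functor to $\sets$. This inclusion is therefore a weak equivalence if and only if $\Gamma$ is trivial. By the Adian--Rabin theorem \cite{rabin}, triviality of a finitely presented group is undecidable.
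\end{proof}

\section{The bi-equivalence}\label{sec:bieqv}

In place of \cite[Proposition 24]{pronk} we use the following lemma, which asks for full faithfulness only at sufficiently many codomains. General criteria of this kind, for a class already known to admit a calculus of fractions, are due to Tommasini \cite{tommasini}.

\begin{lem}\label{lem:criterion}
Let $G\colon\cat\to\dcat$ be a pseudofunctor out of a 2-category, and let $\Sigma$ be the class of 1-cells that it sends to equivalences. Call $D\in\cat$ \emph{receptive} if $G\colon\cat(A,D)\to\dcat(GA,GD)$ is fully faithful for every $A$. Suppose that:
\begin{enumerate}
\item every object of $\dcat$ is equivalent to some $GA$;
\item for every $h\colon GA\to GB$ there are a receptive $D$ and 1-cells $f\colon A\to D$ and $w\colon B\to D$ with $w\in\Sigma$ and $Gw\circ h\cong Gf$.
\end{enumerate}
Then $\Sigma$ admits a left bi-calculus of fractions, and $G$ induces a bi-equivalence $[\Sigma^{-1}]\cat\simeq\dcat$.
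\end{lem}
\begin{proof}
Axiom (F1) is clear, and $\Sigma$ has the two-out-of-three property. For (F2), apply (ii) to $Gf\circ(Gw)^{-1}$. This gives $g$ and $v\in\Sigma$, with a receptive codomain, such that $G(gw)\cong G(vf)$. The isomorphism lifts to $\cat$. Thus (F2) can always be satisfied with a receptive apex.

For (F3), let $\alpha\colon fw\Rightarrow gw$. As $Gw$ is an equivalence, $G\alpha=\theta\,Gw$ for a unique $\theta\colon Gf\Rightarrow Gg$. Applying (ii) to an identity gives a $v\in\Sigma$ from the codomain of $f$ to a receptive object. Let $\beta\colon vf\Rightarrow vg$ lift $Gv\,\theta$. Then $\beta w=v\alpha$, since both sides have the same image, and $\beta$ is invertible if $\alpha$ is. Now any two pairs $(v,\beta)$ and $(v',\beta')$ as in (F3) necessarily satisfy $G\beta=Gv\,\theta$ and $G\beta'=Gv'\,\theta$. By (F2), choose an invertible $\varepsilon\colon uv\Rightarrow u'v'$ with $uv\in\Sigma$ and a receptive apex. The two sides of $\varepsilon g\circ u\beta=u'\beta'\circ\varepsilon f$ are both sent to $G\varepsilon*\theta$, and so they are equal.

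By (i) and (ii), the extension of $G$ to $[\Sigma^{-1}]\cat$ is surjective on objects up to equivalence, and on 1-cells up to isomorphism. Let $(f,w)$ and $(f',w')$ be parallel cospans with images $h$ and $h'$, and let $\theta\colon h\Rightarrow h'$. Choose an invertible $\alpha\colon uw\Rightarrow u'w'$ with $uw\in\Sigma$ and a receptive apex, and lift $G\alpha*\theta$ to $\beta\colon uf\Rightarrow u'f'$. By \eqref{eq:extension}, the quadruple $(u,u',\alpha,\beta)$ is sent to $\theta$.

Finally, suppose that two quadruples $(u_i,u'_i,\alpha_i,\beta_i)$ are both sent to $\theta$. Since $u_1,u_2\in\Sigma$, there is an invertible $\varepsilon\colon r_1u_1\Rightarrow r_2u_2$ with $r_1,r_2\in\Sigma$ and a receptive apex. As $Gw'$ is an equivalence and the apex is receptive, there is a unique invertible $\varepsilon'\colon r_1u_1'\Rightarrow r_2u_2'$ satisfying the first equation of \eqref{eq:quadruples}. Apply $G$ to that equation and compose horizontally with $\theta$. By \eqref{eq:extension}, the result is the image of the second equation, which therefore holds in $\cat$. So the two quadruples represent the same 2-cell.
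\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:criterion} to each of
\[
\Sh\colon\TopGrpd\to\Topos_\wep^\iso\qquad\text{and}\qquad\Sh\colon\TopGrpd^\lax\to\Topos_\wep.
\]
In both cases $\Sigma=\weqv$. Hypothesis (i) is Proposition \ref{prop:represents}. The groupoids of indexed points are receptive by Proposition \ref{prop:ff}, so hypothesis (ii) is Proposition \ref{prop:cospan}.
\end{proof}

\begin{rem}
The same proof applies to any full sub-2-category of $\TopGrpd$ or $\TopGrpd^\lax$ that contains the groupoids $\W(\topos,B,K)$, such as the open groupoids or the $T_0$ groupoids. For open groupoids, Theorem \ref{thm:open} then makes the presentation of $\Topos_\wep$ entirely topological. Moreover, $\W(\topos,B,K)$ is the groupoid of all $K$-indexed models of a theory classified by $\topos$, and so it is \'etale complete by \cite[\S 5]{W}. We thus recover the bi-equivalence of \cite{W}, with all weak equivalences allowed as denominators.
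\end{rem}

\begin{rem}
Theorem \ref{thm:main} cannot be extended to further topoi, since every $\Sh(\X)$ has enough points, nor to a larger class of denominators, by the definition of $\weqv$. The left calculus on $\TopGrpd$ cannot be exchanged for a right one, by \cite[Proposition 2.1]{W}.
\end{rem}

\paragraph{Localising the ordinary category.}
If one asks only for the universal property of a localisation, then the continuous transformations can be left out of the input altogether. Let $\TopGrpd^=$ be the ordinary category of topological groupoids and continuous functors. Let $\TopGrpd^\le$ be the same category with its hom-sets preordered by specialisation. We regard both as 2-categories.

\begin{coro}\label{coro:ordered}
The pseudofunctors $\Sh\colon\TopGrpd^\le\to\Topos_\wep$ and $\Sh\colon\TopGrpd^=\to\Topos_\wep^\iso$ are bi-categorical localisations at the inclusions of subgroupoids that lie in $\weqv$.
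\end{coro}
\begin{proof}
We treat $\TopGrpd^\le$; for $\TopGrpd^=$, omit the inequalities. By Theorem \ref{thm:inclusions}(ii) we may localise at all of $\weqv$. By Theorem \ref{thm:main}, it then suffices to show that each pseudofunctor $G\colon\TopGrpd^\le\to\dcat$ sending $\weqv$ to equivalences extends uniquely to $\TopGrpd^\lax$, and likewise for pseudonatural transformations and modifications.

Let $\I_n$ be the topologically discrete groupoid with objects $0,\dots,n$ and one arrow between any two. The projection $p\colon\X\times\I_n\to\X$ is a weak equivalence with sections $i_0,\dots,i_n$. Hence there are unique 2-cells $\theta_{jk}\colon Gi_j\Rightarrow Gi_k$ such that $Gp\,\theta_{jk}$ is the identity. By uniqueness, $\theta_{kl}\circ\theta_{jk}=\theta_{jl}$, and these 2-cells are compatible with all functors $\X'\times\I_m\to\X\times\I_n$ that are products of a functor $\X'\to\X$ and a functor $\I_m\to\I_n$.

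Let $\omega\colon i_0\Rightarrow i_1$ be the evident transformation, so that $p\omega=\id$. Each continuous transformation $a$ equals $H_a\omega$ for a unique continuous functor $H_a\colon\X\times\I_1\to\Y$. Any extension of $G$ must therefore satisfy
\[
G[a]=GH_a\,\theta_{01},
\]
and we take this as the definition. It respects (R1), since $H_\id$ factors through $p$ and a composable pair of transformations is a functor out of $\X\times\I_2$. It respects whiskering, by the compatibility just noted. The hypotheses of (R3) imply that $H_a\le H_{a'}$, and (R3) is then the interchange law for $G[H_a\le H_{a'}]$ and $\theta_{01}$. So the extension exists and is unique.

Given a pseudonatural transformation $G\Rightarrow G'$, its compatibility with the 2-cell $\omega$ can be tested after composing with the equivalence $G'p$. There it reduces to compatibility with $p\omega=\id$. Hence it is compatible with every $[a]=H_a[\omega]$, and so with every lax transformation. The axiom for a modification does not involve the 2-cells of the domain.
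\end{proof}

\end{document}
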